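\documentclass[11pt,letterpaper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\renewcommand{\epsilon}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\un}[1]{\|#1\|_{\infty,\mathsf{u}}}
\newcommand{\Lk}[1]{\|#1\|_{L^k}}
\newcommand{\dd}{\,\mathrm{d}}

\title{\bf A Short Proof of the $d^{1/4}$ Bound for\\ Second-Order Hamiltonian Monte Carlo}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mangoubi and Vishnoi proved that unadjusted Hamiltonian Monte Carlo (HMC) with the leapfrog integrator samples a strongly log-concave distribution in about $d^{1/4}$ gradient evaluations, provided the Hessian satisfies an infinity-norm Lipschitz condition. We give a self-contained proof of this theorem in about two pages. A whole leapfrog trajectory is the trapezoidal rule applied to the integral form of Newton's equation. Subtracting the two forms of this equation gives a single inequality that accounts for both mixing and discretization error. The proof treats warm and cold starts together, removes the extra hypothesis originally used for cold starts, and slightly improves the dependence on the condition number.
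\end{abstract}

\section{Introduction}

Drawing samples from a density $\pi\propto e^{-U}$ on $\mathbb{R}^d$ is a basic task in statistics and machine learning. Hamiltonian Monte Carlo \cite{DKPR,Neal} approaches it by repeatedly giving a particle a Gaussian momentum and simulating its motion in the potential $U$. The simulation is usually done with the leapfrog integrator, and its cost is measured in evaluations of $\nabla U$.

Physicists predicted that this cost should grow like $d^{1/4}$ \cite{Creutz}. Mangoubi and Vishnoi \cite{MV} proved such a bound for strongly log-concave targets whose Hessian varies slowly in an infinity-norm sense. Their proof keeps the trajectories inside a good set on which the integrator is accurate. It uses a contraction theorem for idealized HMC \cite{MS}, an auxiliary integrator, local and global error bounds, and separate arguments for warm and cold starts.

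\paragraph{Our contributions.}
We prove the warm-start and cold-start theorems of \cite{MV} from three elementary estimates: a moment bound (Lemma~\ref{lem:moments}), the error of the trapezoidal rule (Lemma~\ref{lem:quad}), and a comparison of one numerical trajectory with one exact trajectory (Lemma~\ref{lem:step}). The only fact about HMC that we quote is that Hamiltonian flow preserves the Gibbs distribution.

\paragraph{Related work.}
\emph{Comparison with a stationary chain.} The idea of measuring the numerical error only along a stationary exact chain is not ours. Durmus and Eberle \cite{DE} develop it for unadjusted HMC in the Wasserstein distances $W_p$, $p\le2$, and credit earlier versions, including \cite[Remark 6.3]{MST}. Chen, Cheng, Niles-Weed and Weare \cite{CCNW} use the same coupling as we do, to obtain first-order bounds on the bias of marginals. These are the closest works to this one.

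We are not aware of a later proof of the theorem of \cite{MV} as stated. The shortest one we can assemble from the literature follows \cite{DE,CCNW}, with higher moments in place of second moments. It inserts a third trajectory and needs two separate results about the integrator. One is that two leapfrog trajectories contract \cite{BEZ,BS,GLMM}. The other is that a leapfrog trajectory stays close to the exact one with the same initial condition \cite{BS,DE}. Our simplification is to replace both by one subtraction, carried out on positions only. It needs no third trajectory, no estimate of the numerical momentum, and no Gr\"onwall argument that turns local error into global error.

\emph{Ingredients.} The summed form of the leapfrog iterates is well known (see, e.g., \cite{LST}), as is the role of the trapezoidal rule within a single leapfrog step \cite{BM,Bal}. Averaged Hessians and short-time perturbation are standard in contraction proofs for HMC \cite{MS,BEZ,LSV}. Chen and Vempala \cite{CV} obtained the optimal contraction rate for the idealized chain.

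\emph{Stronger notions of error.} KL and R\'enyi bounds for unadjusted HMC appear in \cite{BMW}. When the Hessian is Lipschitz in Frobenius norm, $d^{1/4}$ bounds are known for Metropolized HMC from a warm start \cite{CGJ}, and in R\'enyi divergence for a variant of unadjusted HMC \cite{ZAC}.

\paragraph{Organization of the rest of the paper.}
Sections~\ref{sec:alg}--\ref{sec:results} state the algorithm, the assumptions and the result. Section~\ref{sec:overview} outlines the argument, Sections~\ref{sec:prelim}--\ref{sec:chains} contain the complete proof, and Section~\ref{sec:concl} discusses extensions.

\section{Hamiltonian dynamics and unadjusted HMC}\label{sec:alg}

We write $|x|$ for the Euclidean norm, and $\Lk{Z}=(\mathbb{E}|Z|^k)^{1/k}$ for a random scalar or vector $Z$.

\paragraph{Hamiltonian dynamics.}
Let $(q_t,p_t)$ solve $\dot q_t=p_t$, $\dot p_t=-\nabla U(q_t)$. We write $q_t(y,\mathbf p)$ when the initial condition $(y,\mathbf p)$ needs to be shown. The flow conserves volume and the energy $U(q)+|p|^2/2$, so it preserves the Gibbs distribution $\Pi=\pi\otimes N(0,I_d)$ \cite{Neal}.

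\paragraph{HMC.}
Fix a time $T>0$ and an integer $N\ge1$, and put $\eta=T/N$. The leapfrog trajectory from $(\mathrm q_0,\mathrm p_0)=(x,\mathbf p)$ is
\begin{equation}\label{eq:leap}
\mathrm q_{j+1}=\mathrm q_j+\eta\,\mathrm p_j-\tfrac{\eta^2}{2}\nabla U(\mathrm q_j),\qquad
\mathrm p_{j+1}=\mathrm p_j-\tfrac{\eta}{2}\big(\nabla U(\mathrm q_j)+\nabla U(\mathrm q_{j+1})\big).
\end{equation}
Unadjusted HMC (UHMC) is the chain $X_{i+1}=\mathrm q_N(X_i,\mathbf p_i)$, where $\mathbf p_0,\mathbf p_1,\ldots$ are i.i.d.\ $N(0,I_d)$ and independent of the initialization. Computing $X_n$ takes at most $nN+1$ gradient evaluations.

\begin{definition}[Initialization]
The start is \emph{$(\omega,\hat\delta)$-warm} if some random variable $W\sim\pi$ satisfies $\mathbb{P}(|X_0-W|\le\omega)\ge1-\hat\delta$. It is \emph{cold} if $X_0$ is the minimizer $x^\star$ of $U$. For a cold start we set $W=x^\star$ and $\omega=\hat\delta=0$.
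\end{definition}

\section{Regularity conditions}\label{sec:reg}

Throughout, $U$ is $m$-strongly convex with $M$-Lipschitz gradient, so its Hessian satisfies $mI\preceq H_x\preceq MI$. We put $\kappa=M/m$. For unit vectors $\mathsf u=\{u_1,\dots,u_r\}$, let $\un{v}=\max_{l\le r}|u_l^\top v|$. The following is Assumption~1 of \cite{MV}, with the operator norm written out.

\begin{assumption}[Infinity-norm Lipschitz condition]\label{ass}
There are unit vectors $\mathsf u=\{u_1,\dots,u_r\}$ and a constant $L_\infty$ such that, for all $x,y,v\in\mathbb{R}^d$,
\[
|(H_y-H_x)v|\le L_\infty\sqrt r\,\un{y-x}\,\un{v}.
\]
\end{assumption}

In particular, $H$ is continuous. The condition is useful because a standard Gaussian vector has Euclidean norm about $\sqrt d$, while its seminorm $\un{\cdot}$ is only of order $\sqrt{\log 2r}$.

\section{Theoretical results}\label{sec:results}

\begin{theorem}[Bounds for second-order HMC]\label{thm:main}
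Let $U$ be as in Section~\ref{sec:reg}, and let $\epsilon>0$ and $0<\delta\le\frac12$. From an $(\omega,\hat\delta)$-warm start or a cold start, there are parameters $T,N,n$ and a random variable $Y\sim\pi$, independent of $(X_0,W)$, such that
\[
\mathbb{P}(|X_n-Y|<\epsilon)\ge1-\delta-\hat\delta .
\]
The number of gradient evaluations is
\[
\tilde O\bigg(\kappa^2+\Big(\frac{d^{1/4}\kappa^{2.25}}{M^{1/4}}+\frac{r^{1/4}\sqrt{L_\infty}\,\kappa^{2}}{M}\Big)\,\epsilon^{-1/2}\log^{1/2}\frac1\delta\bigg).
\]
\end{theorem}

Here $\tilde O$ hides factors logarithmic in $d$, $r$, $1/m$, $\omega$, $1/\epsilon$ and $\log(1/\delta)$. Theorem~\ref{thm:formal} gives explicit parameters.

When $m,M,\omega$ are of constant order, $r=\tilde O(d)$, $L_\infty=\Omega(1)$ and $\epsilon\le1$, the count is $\tilde O(d^{1/4}\epsilon^{-1/2}\sqrt{L_\infty}\log^{1/2}(1/\delta))$. This is the main theorem of \cite{MV} (Theorem~4.1 there), with the failure probability $\hat\delta$ of the warm start included as in its formal version.

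The formal bounds of \cite{MV} are derived in the normalization $M=1$. In that normalization, and for $\epsilon\le1$, the coefficients of $\epsilon^{-1/2}\log^{1/2}(1/\delta)$ compare as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\hline
\cite[Theorem 11.2]{MV}, warm & $d^{1/4}\kappa^{2.75}+r^{1/4}\sqrt{L_\infty}\,\kappa^{2.25}(1+\sqrt\omega)+\kappa^{2.25}\sqrt\omega$\\
\cite[Theorem 10.7]{MV}, cold & $d^{1/4}\kappa^{3.5}+r^{1/4}\sqrt{L_\infty}\,(\kappa^{4.25}+b\,\kappa^{3.25})$\\
Theorem~\ref{thm:main}, both & $d^{1/4}\kappa^{2.25}+r^{1/4}\sqrt{L_\infty}\,\kappa^{2}$\\
\hline
\end{tabular}
\end{center}
The constant $b$ comes from an additional Gaussian tail assumption, which we do not need.

\section{Technical overview}\label{sec:overview}

\paragraph{Step 1: The integrator as a quadrature rule.}
The leapfrog positions solve a trapezoidal discretization of Newton's integral equation. The exact positions solve the same discrete equation up to a quadrature error of order $\eta^2$. This error depends only on the exact trajectory.

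\paragraph{Step 2: One subtraction.}
Start the two trajectories at different points with the same momentum, and subtract their equations. For small $T$ their difference hardly moves. To leading order it is therefore multiplied by the identity minus a positive definite matrix. So the distance shrinks by a fixed factor, up to twice the quadrature error.

\paragraph{Step 3: Summing the errors.}
Take the exact trajectories from a stationary chain. Their momentum is then exactly Gaussian at every time, wherever UHMC starts. The errors are time integrals, so Minkowski's inequality bounds their moments, and no control of a supremum over time is needed.

\section{Preliminaries}\label{sec:prelim}

We use one standard moment bound, for both the position and the momentum.

\begin{lemma}\label{lem:moments}
Let $Z$ have density proportional to $e^{-V}$ on $\mathbb{R}^d$, where $V\in C^1$ is $m$-strongly convex with minimizer $z^\star$. Then $\Lk{Z-z^\star}^2\le(d+k-2)/m$ for every real $k\ge2$.
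\end{lemma}

\begin{proof}
Take $z^\star=0$, so that $z^\top\nabla V(z)\ge m|z|^2$ and the density has Gaussian tails. The vector field $|z|^{k-2}z$ has divergence $(d+k-2)|z|^{k-2}$. Integration by parts and Jensen's inequality give
\[
m\Lk{Z}^k\le\mathbb{E}\big[|Z|^{k-2}Z^\top\nabla V(Z)\big]=(d+k-2)\,\mathbb{E}|Z|^{k-2}\le(d+k-2)\Lk{Z}^{k-2}.\qedhere
\]
\end{proof}

Let $(q,p)\sim\Pi$ and $k\ge\max(2,\log r)$, and put $R=\sqrt{(d+k)/m}$. Then
\begin{equation}\label{eq:moments}
\Lk{q-x^\star}\le R,\qquad \Lk{p}\le\sqrt m\,R,\qquad \big\|\,\un{p}^2\big\|_{L^k}\le 2ek .
\end{equation}
The first two bounds are the lemma applied to $q$ and to $p$. For the third, the lemma in dimension one gives $\mathbb{E}\un{p}^{2k}\le\sum_l\mathbb{E}|u_l^\top p|^{2k}\le r(2k)^k$, and $r^{1/k}\le e$.

\section{Leapfrog error as a quadrature error}\label{sec:quad}

Put $t_j=j\eta$. For $0\le l<j\le N$, define the weights $a_{j0}=\eta^2j/2$ and $a_{jl}=\eta^2(j-l)$ for $l\ge1$. They are positive, and $\sum_{l<j}a_{jl}=t_j^2/2$.

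By \eqref{eq:leap}, the first increment $\mathrm q_1-\mathrm q_0$ is $\eta\mathbf p-\frac{\eta^2}2\nabla U(\mathrm q_0)$. For $l\ge1$, the increment $\mathrm q_{l+1}-\mathrm q_l$ equals the previous one minus $\eta^2\nabla U(\mathrm q_l)$. Summing the increments,
\begin{equation}\label{eq:num}
\mathrm q_j=\mathrm q_0+t_j\mathbf p-\sum_{l<j}a_{jl}\nabla U(\mathrm q_l).
\end{equation}
The exact trajectory nearly satisfies the same equation.

\begin{lemma}\label{lem:quad}
Let $(q_t,p_t)$ be the exact trajectory from $(y,\mathbf p)$. For $0\le j\le N$,
\begin{equation}\label{eq:exact}
q_{t_j}=q_0+t_j\mathbf p-\sum_{l<j}a_{jl}\nabla U(q_{t_l})+e_j,\qquad |e_j|\le E(y,\mathbf p),
\end{equation}
where
\[
E(y,\mathbf p)=\frac{\eta^2}{8}\int_0^T\Big(2M|p_s|+TM^2|q_s-x^\star|+TL_\infty\sqrt r\,\un{p_s}^2\Big)\dd s .
\]
\end{lemma}

\begin{proof}
Let $F(s)=\nabla U(q_s)$ and $g(s)=(t_j-s)F(s)$. Since $\ddot q=-F$,
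\[
q_{t_j}=q_0+t_j\mathbf p-\int_0^{t_j}g(s)\dd s .
\]
The sum in \eqref{eq:exact} is the trapezoidal rule with mesh $\eta$ for this integral, because $g(t_j)=0$. So $e_j$ is the error of that rule.

We have $F'(s)=H_{q_s}p_s$, so $|F'(s)|\le M|p_s|$. By Assumption~\ref{ass},
\[
|F'(t)-F'(s)|\le L_\infty\sqrt r\,\un{q_t-q_s}\un{p_s}+M|p_t-p_s| .
\]
Hence $F'$ is Lipschitz on $[0,T]$. Divide by $|t-s|$, let $t\to s$, and use $|\dot p_s|=|\nabla U(q_s)|\le M|q_s-x^\star|$. For almost every $s$ this gives
\[
|F''(s)|\le L_\infty\sqrt r\,\un{p_s}^2+M^2|q_s-x^\star| .
\]
On a cell $[t_l,t_{l+1}]$, two integrations by parts show that the trapezoidal error is $\frac12\int(s-t_l)(t_{l+1}-s)\,g''(s)\dd s$. Therefore $|e_j|\le\frac{\eta^2}8\int_0^{t_j}|g''|$. Finally, $g''=(t_j-s)F''-2F'$, so $|g''|\le 2|F'|+T|F''|$.
\end{proof}

\section{Analysis of the coupled chains}\label{sec:chains}

From now on,
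\[
T=\frac{1}{\sqrt{2\kappa M}},\qquad \gamma=\frac1{8\kappa^2}.
\]
The next lemma is deterministic and holds for every $N\ge1$.

\begin{lemma}\label{lem:step}
For all $x,y,\mathbf p\in\mathbb{R}^d$,
\[
|\mathrm q_N(x,\mathbf p)-q_T(y,\mathbf p)|\le(1-\gamma)|x-y|+2E(y,\mathbf p).
\]
\end{lemma}

\begin{proof}
Let $z_j=\mathrm q_j(x,\mathbf p)-q_{t_j}(y,\mathbf p)$ and $E=E(y,\mathbf p)$. Let $A_l$ be the average of the Hessian over the segment from $q_{t_l}$ to $\mathrm q_l$. Then $mI\preceq A_l\preceq MI$ and $\nabla U(\mathrm q_l)-\nabla U(q_{t_l})=A_lz_l$. Subtracting \eqref{eq:exact} from \eqref{eq:num},
\begin{equation}\label{eq:diff}
z_j=z_0-\sum_{l<j}a_{jl}A_lz_l-e_j .
\end{equation}
Put $\theta=MT^2/2=1/(4\kappa)$ and $D=\max_{j\le N}|z_j-z_0|$. By \eqref{eq:diff}, $D\le\theta(|z_0|+D)+E$, so $D\le2\theta|z_0|+2E$. Now write \eqref{eq:diff} for $j=N$ as
\[
z_N=\Big(I-\sum_{l<N}a_{Nl}A_l\Big)z_0-\sum_{l<N}a_{Nl}A_l(z_l-z_0)-e_N .
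\]
The matrix in parentheses is symmetric, with eigenvalues in $[1-\theta,\,1-\theta/\kappa]\subset[0,1]$. Hence
\[
|z_N|\le\Big(1-\frac\theta\kappa\Big)|z_0|+\theta D+E\le\Big(1-\frac\theta\kappa+2\theta^2\Big)|z_0|+2E ,
\]
and $\theta/\kappa-2\theta^2=\gamma$.
\end{proof}

Iterating this inequality against a stationary chain gives the result.

\begin{theorem}[Bounds from a warm or cold start]\label{thm:formal}
Let $\epsilon>0$ and $0<\delta<1$, and put
\[
k=2+\log\frac r\delta,\qquad R=\sqrt{\frac{d+k}m},\qquad B=R+\frac{kL_\infty\sqrt r}{M^2}.
\]
Suppose that
\[
N\ge\sqrt{\frac{18B}{\epsilon}}\qquad\text{and}\qquad n\ge8\kappa^2\log\Big(1+\frac{6(\omega+2R)}{\epsilon}\Big).
\]
Then there is $Y\sim\pi$, independent of $(X_0,W)$, with $\mathbb{P}(|X_n-Y|<\epsilon)\ge1-\delta-\hat\delta$.
\end{theorem}

\begin{proof}
Draw $Y_0\sim\pi$ independently of $(X_0,W)$ and of the momenta. Set $Y_{i+1}=q_T(Y_i,\mathbf p_i)$ and $Y=Y_n$. Then $Y$ is independent of $(X_0,W)$. Since the flow preserves $\Pi$, induction on $i$ shows that the exact trajectory from $(Y_i,\mathbf p_i)$ has law $\Pi$ at each time $s\in[0,T]$. In particular, $Y\sim\pi$.

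Let $E_i=E(Y_i,\mathbf p_i)$. Minkowski's integral inequality and \eqref{eq:moments}, together with the identities $M\sqrt m=\sqrt2\,TM^2$ and $T^4M^2=2\gamma$, give
\[
\Lk{E_i}\le\frac{\eta^2T}{8}\cdot TM^2\Big((2\sqrt2+1)R+\frac{2ekL_\infty\sqrt r}{M^2}\Big)\le\frac{T^4M^2}{8N^2}\cdot6B=\frac{3\gamma B}{2N^2}.
\]
On the event $|X_0-W|\le\omega$, applying Lemma~\ref{lem:step} $n$ times gives $|X_n-Y_n|\le S$, where
\[
S=(1-\gamma)^n\big(\omega+|W-x^\star|+|Y_0-x^\star|\big)+2\sum_{i<n}(1-\gamma)^{n-1-i}E_i .
\]
For either kind of start, $\Lk{W-x^\star}\le R$. Therefore
\[
\Lk{S}\le e^{-\gamma n}(\omega+2R)+\frac{3B}{N^2}\le\frac\epsilon6+\frac\epsilon6 .
\]
By Markov's inequality, $\mathbb{P}(S\ge\epsilon)\le3^{-k}\le\delta$. The event $|X_0-W|\le\omega$ fails with probability at most $\hat\delta$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take the smallest integers $N$ and $n$ allowed by Theorem~\ref{thm:formal}. Then $n=\tilde O(\kappa^2)$ and $N\le1+\sqrt{18B/\epsilon}$, where
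\[
\sqrt B\le\frac{(d+k)^{1/4}\kappa^{1/4}}{M^{1/4}}+\frac{k^{1/2}r^{1/4}\sqrt{L_\infty}}{M}.
\]
The cost $nN+1$ is therefore as stated.
\end{proof}

\section{Conclusions and future directions}\label{sec:concl}

Assumption~\ref{ass} was used only to bound $F''$ along a stationary trajectory. The directions $u_l$ may therefore depend on the position, an extension suggested at the end of \cite{MV}. Precisely, Theorem~\ref{thm:main} still holds if we replace Assumption~\ref{ass} by the conditions that $U\in C^3$ and
\[
|\nabla^3U(x)[v,v]|\le L_\infty\sqrt r\,\max_{l\le r}|u_l(x)^\top v|^2\qquad\text{for all }x,v,
\]
for measurable unit vector fields $u_1,\dots,u_r$. Indeed, the bound on $F''$ then follows from $F''=\nabla^3U(q)[p,p]-H_q\nabla U(q)$. The last bound in \eqref{eq:moments} holds conditionally on $q$, because $q$ and $p$ are independent under $\Pi$.

We have not optimized the dependence on $\kappa$. The short time $T$ is what allows the crude bound on $D$ in Lemma~\ref{lem:step}. Trajectories of length of order $M^{-1/2}$ contract faster \cite{CV}, at the price of a longer argument.

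\begin{thebibliography}{99}
\small

\bibitem{Bal} K.~Balasubramanian. A profile-separation framework for quantitative convergence of No-U-Turn samplers. arXiv:2608.06336, 2026.

\bibitem{BEZ} N.~Bou-Rabee, A.~Eberle, and R.~Zimmer. Coupling and convergence for Hamiltonian Monte Carlo. arXiv:1805.00452, 2018.

\bibitem{BM} N.~Bou-Rabee and M.~Marsden. Unadjusted Hamiltonian MCMC with stratified Monte Carlo time integration. arXiv:2211.11003, 2022.

\bibitem{BMW} N.~Bou-Rabee, S.~Mitra, and A.~Wibisono. Tail-sensitive KL and R\'enyi convergence of unadjusted Hamiltonian Monte Carlo via one-shot couplings. arXiv:2601.09019, 2026.

\bibitem{BS} N.~Bou-Rabee and K.~Schuh. Convergence of unadjusted Hamiltonian Monte Carlo for mean-field models. arXiv:2009.08735, 2020.

\bibitem{CCNW} Y.~Chen, X.~Cheng, J.~Niles-Weed, and J.~Weare. Delocalization of bias in unadjusted Hamiltonian Monte Carlo and underdamped Langevin. arXiv:2607.15208, 2026.

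\bibitem{CGJ} Y.~Chen, K.~Gatmiry, and M.~Jiang. When does Metropolized Hamiltonian Monte Carlo provably outperform Metropolis-adjusted Langevin algorithm? arXiv:2304.04724, 2023.

\bibitem{CV} Z.~Chen and S.~S. Vempala. Optimal convergence rate of Hamiltonian Monte Carlo for strongly logconcave distributions. arXiv:1905.02313, 2019.

\bibitem{Creutz} M.~Creutz. Global Monte Carlo algorithms for many-fermion systems. \emph{Physical Review D}, 38:1228--1238, 1988.

\bibitem{DKPR} S.~Duane, A.~D. Kennedy, B.~J. Pendleton, and D.~Roweth. Hybrid Monte Carlo. \emph{Physics Letters B}, 195:216--222, 1987.

\bibitem{DE} A.~Durmus and A.~Eberle. Asymptotic bias of inexact Markov chain Monte Carlo methods in high dimension. arXiv:2108.00682, 2021.

\bibitem{GLMM} N.~Gouraud, P.~Le~Bris, A.~Majka, and P.~Monmarch\'e. HMC and underdamped Langevin united in the unadjusted convex smooth case. arXiv:2202.00977, 2022.

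\bibitem{LST} Y.~T. Lee, R.~Shen, and K.~Tian. Lower bounds on Metropolized sampling methods for well-conditioned distributions. arXiv:2106.05480, 2021.

\bibitem{LSV} Y.~T. Lee, Z.~Song, and S.~S. Vempala. Algorithmic theory of ODEs and sampling from well-conditioned logconcave densities. arXiv:1812.06243, 2018.

\bibitem{MS} O.~Mangoubi and A.~Smith. Rapid mixing of Hamiltonian Monte Carlo on strongly log-concave distributions. arXiv:1708.07114, 2017.

\bibitem{MV} O.~Mangoubi and N.~K. Vishnoi. Dimensionally tight bounds for second-order Hamiltonian Monte Carlo. In \emph{NeurIPS}, 2018. Theorem numbers refer to the full version, arXiv:1802.08898.

\bibitem{MST} J.~C. Mattingly, A.~M. Stuart, and M.~V. Tretyakov. Convergence of numerical time-averaging and stationary measures via Poisson equations. \emph{SIAM Journal on Numerical Analysis}, 48:552--577, 2010.

\bibitem{Neal} R.~M. Neal. MCMC using Hamiltonian dynamics. In \emph{Handbook of Markov Chain Monte Carlo}, 2011. arXiv:1206.1901.

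\bibitem{ZAC} M.~S. Zhang, J.~M. Altschuler, and S.~Chewi. Algorithmic warm starts for Hamiltonian Monte Carlo. arXiv:2603.22741, 2026.

\end{thebibliography}
\end{document}
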